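\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem{prz}[tw]{Example}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\numberwithin{equation}{section}

\begin{document}
\title{Obstacle problem for evolution equations with measure data and two arbitrary measurable barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-barrier obstacle problem for semilinear evolution equations with measure data, driven by the operator of a time-dependent semi-Dirichlet form. The barriers are merely measurable, the constraint is imposed quasi-everywhere, and no separation condition is assumed. We prove that a solution always exists, and we describe all solutions. They are parametrized by their values on an explicit set built from the fine envelopes of the barriers, so uniqueness holds if and only if this set has capacity zero. The same criterion decides whether a Dynkin game with ordered optional payoffs has a value. We also give necessary and sufficient conditions for the convergence of the penalization method and for the reaction term to be a smooth measure.
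\end{abstract}

\section{Introduction}

Consider a family $\{B^{(t)}\}$ of regular semi-Dirichlet forms on $L^2(E;m)$, and write $\LL_t$ for the generator of $B^{(t)}$. We are given a terminal value $\varphi$, a nonlinearity $f$ which is continuous and monotone in the unknown, a smooth measure $\mu$ on $E_{0,T}=(0,T)\times E$, and barriers $h_1\le h_2$. We look for $u$ such that
\begin{equation}\label{eq1.1}
\left\{
\begin{array}{ll}
h_1\le u\le h_2,& u(T,\cdot)=\varphi,\smallskip\\
-\frac{\partial u}{\partial t}-\LL_tu\le f(\cdot,u)+\mu&\mbox{on }\{u>h_1\},\smallskip\\
-\frac{\partial u}{\partial t}-\LL_tu\ge f(\cdot,u)+\mu&\mbox{on }\{u<h_2\}.
\end{array}
\right.
\end{equation}
The constraint is to hold quasi-everywhere (q.e.) for the parabolic capacity Cap. Thin obstacles are therefore felt by the solution.

The potential-theoretic study of such problems with one irregular barrier goes back to Pierre \cite{Pierre}. Our setting is that of Klimsiak \cite{K}, whose main result \cite[Theorem 6.3]{K} gives existence and uniqueness for (\ref{eq1.1}) under two hypotheses on the barriers. The first is \emph{regularity}: $h_1,h_2$ are quasi-c\`adl\`ag, i.e.\ c\`adl\`ag along the paths of the associated space-time process $X$. The second is \emph{separation}: either a difference of potentials lies between the barriers (Mokobodzki's condition), or the barriers and their precise versions are strictly ordered. Measurable barriers are treated in \cite{K} only under Mokobodzki's condition, and with the constraint relaxed to an almost everywhere one.

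Subsequent papers, written in the language of reflected backward stochastic differential equations (BSDEs), remove one hypothesis or the other. Separation is removed for c\`adl\`ag barriers in \cite{K:NS,KRz3}, following \cite{HH}. For Dynkin games with right-continuous payoffs this goes back to \cite{LM,Stettner}; see also \cite{EP}. Regularity is removed in \cite{GIOQ,KRz1,KRz2}, provided that a semimartingale lies between the barriers; see also \cite{KQC}, and \cite{KRz4} for a recent characterization of Mokobodzki's condition. We know of no well-posedness result that dispenses with both hypotheses.

In the present paper we remove both. We keep the assumptions of \cite{K} on $\varphi,f,\mu$. Of the measurable barriers $h_1\le h_2$ we ask only that $h_1^+$ and $h_2^-$ be of class (D), which is necessary for the existence of a solution of class (D).

In this generality $u(X)$ need not be a semimartingale and need not have one-sided limits. So there may be no reaction measure, and no left limits with which to state a minimality condition. We use an inequality of Kato type instead. Put $\Phi_t=\int_0^tf(X_s,u(X_s))\,ds+A^\mu_t$, where $A^\mu$ is the additive functional of $\mu$. We read the second line of (\ref{eq1.1}) as follows:
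\begin{equation}\label{eq1.2}
\begin{array}{c}
(u(X)+\Phi-M)^+\mbox{ is a submartingale on every stochastic interval}\\
\mbox{on which the martingale $M$ stays above }h_1(X)+\Phi.
\end{array}
\end{equation}
The third line is read symmetrically.

One might hope that (\ref{eq1.1}) is uniquely solvable for all ordered barriers. This is false, even for the heat equation with bounded barriers satisfying $h_2-h_1\ge1/2$ (Example \ref{ex}). Our main result says exactly how uniqueness fails. Let $\ov h_1$ be the fine upper limit of $h_1$ and $\un h_2$ the fine lower limit of $h_2$ (Section \ref{sec3}), and set
\begin{equation}\label{eq1.3}
\Gamma=\{h_1\vee\un h_2<h_2\wedge\ov h_1\}.
\end{equation}
In Theorem \ref{main} we prove that \emph{for every measurable $g$ with
\begin{equation}\label{eq1.4}
h_1\vee\un h_2\le g\le h_2\wedge\ov h_1\quad\mbox{q.e. on }\Gamma
\end{equation}
there is exactly one solution of (\ref{eq1.1}) equal to $g$ on $\Gamma$, and there are no other solutions.} In particular a solution always exists, and
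\[
\mbox{the solution is unique}\iff{\rm Cap}(\Gamma)=0.
\]
For example, uniqueness holds if $h_1$ is finely upper semicontinuous and $h_2$ is arbitrary, or if $h_2$ is finely lower semicontinuous and $h_1$ is arbitrary. It also holds if some function with right limits along paths lies between the barriers.

We first prove the corresponding theorem for reflected BSDEs on a general filtered space (Theorem \ref{class}). It shows that a Dynkin game with optional payoffs $L\le U$ has a value at every stopping time if and only if the analogue of $\Gamma$ is evanescent (Corollary \ref{game}). Thus the non-uniqueness is a feature of the problem and not of the formulation (\ref{eq1.2}).

In Section \ref{sec6} we relate our solutions to the usual ones. Let $u_{n,m}$ solve
\begin{equation}\label{eq1.5}
-\frac{\partial u}{\partial t}-\LL_tu=f(\cdot,u)+n(u-h_1)^--m(u-h_2)^++\mu,\qquad u(T,\cdot)=\varphi.
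\end{equation}
We show that $u_{n,m}$ converges q.e.\ as $n,m\to\infty$ if and only if $h_1^\sharp\le h_2^\flat$ q.e., where $h_1^\sharp,h_2^\flat$ are essential fine limits. The limit then solves (\ref{eq1.1}) with barriers $h_1^\sharp,h_2^\flat$ (Theorem \ref{pen}). Finally, we give a necessary and sufficient condition for the existence of a solution with a smooth reaction measure, in the sense of \cite{K}, and show that such a solution coincides with ours (Theorem \ref{meas}). This last condition is the Markovian form of the weak Mokobodzki condition used for BSDEs in \cite{K:NS,KRz1}.

Several of the ideas we use are classical. Condition (\ref{eq1.2}) is modelled on Kruzhkov's entropy inequalities \cite{Kr}. The hedges of Section \ref{sec4.3} are those of Kifer's game options \cite{Kifer}, and taking their infimum is a form of Perron's method (compare \cite{BS}). Lemma \ref{eps} adapts an argument from optimal stopping \cite{EK,Ma}, used for games in \cite{LM}. As in \cite{K}, the horizon is finite and $f$ does not depend on the gradient.

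\section{Preliminaries}\label{sec2}

Let $(\Omega,\FF,(\FF_t),P)$ be a filtered probability space satisfying the usual conditions, and let $\TT$ be the set of stopping times with values in $[0,T]$. Processes are defined on $[0,T]$ and are extended as constants after $T$. Martingales are c\`adl\`ag, and relations between processes hold up to evanescence. A \emph{chain} is an increasing sequence $\{\rho_k\}\subset\TT$ with $P(\rho_k<T)\to0$. If $g\ge0$ is progressive and $\int_0^Tg_s\,ds<\infty$, the \emph{chain of $g$} is $\rho_k=\inf\{t:\int_0^tg_s\,ds\ge k\}\wedge T$. We put $T_k(y)=(-k)\vee(y\wedge k)$ and $Q=(\mathbb Q\cap[0,T])\cup\{T\}$.

We use the following facts (see \cite[Chapter IV]{DM1}, \cite[Appendix I]{DM2} and \cite{EK}).
\begin{enumerate}[(P1)]
\item (Section theorem.) If $H$ is an optional set with projection $A$ on $\Omega$, there are stopping times $\tau_n$ with graphs in $H$ such that $P(A\cap\{\tau_n=\infty\})\to0$. Hence an inequality between optional processes holds as soon as it holds a.s.\ at every stopping time.
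\item Every progressive process $Z$ with values in $[-\infty,\infty]$ has an \emph{optional version}, i.e.\ an optional process equal to $Z$ a.s.\ at every stopping time. (Use the optional projection of $\arctan Z$.)
\item If $\psi$ is optional of class (D), its Snell envelope $S_\alpha=\esssup_{\tau\ge\alpha}E(\psi_\tau|\FF_\alpha)$ is a strong supermartingale of class (D), and $ES_\alpha=\sup_{\tau\ge\alpha}E\psi_\tau$. By Mertens' decomposition, for each $\alpha\in\TT$ there is a martingale $M$ with $M_\alpha=S_\alpha$ and $M\ge\psi$ on $[\alpha,T]$. In particular $|\psi|$ is dominated by a martingale, so $\psi$ has bounded paths.
\item Strong supermartingales have left and right limits.
\end{enumerate}

We now describe the Markovian setting, which is that of \cite[Section 2]{K}. The space $E$ is locally compact, separable and metric, $m$ is a Radon measure with full support, and $m_1=dt\otimes m$. The regular semi-Dirichlet forms $B^{(t)}$ have a common domain, a common lower bound and a common sector constant. They are measurable in $t$ and uniformly comparable with $B^{(0)}$. They determine a capacity Cap and a Hunt process $(\mathbf X,P_z)$ on $\BR\times E$ with life time $\zeta$ and cemetery $\dagger$, whose first coordinate moves with unit speed \cite[Chapter 6]{Oshima}.

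Under $P_{(s,x)}$ put $\zeta_\upsilon=\zeta\wedge(T-s)$. We work with the stopped process $X_t=\mathbf X_{t\wedge\zeta_\upsilon}$. It is a Hunt process on $E_{0,T}\cup\partial$, and the points of $\partial=(\{T\}\times E)\cup\{\dagger\}$ are traps. Its shifts are denoted by $\theta_t$ and its natural filtration by $(\FF^0_t)$. Under each law $P_\gamma$ we use the usual augmentation of $(\FF^0_t)$.

A Borel set $F\supset\partial$ is called \emph{full} if its complement has capacity zero and $X$ never leaves $F$ when started in $F$. A Borel set of capacity zero is not hit from q.e.\ starting point. Iterating this, we see that every property which holds q.e.\ holds on some full set. Countable intersections of full sets are full.

We call a function \emph{measurable} if it is nearly Borel for the restriction of $X$ to some full set. Borel functions are measurable, and $h(X)$ is optional if $h$ is measurable. We say that $h$ is of class (D) (resp.\ quasi-c\`adl\`ag) if $h(X)$ is of class (D) (resp.\ c\`adl\`ag) under $P_z$ for q.e.\ $z$. On a full set, $q$-excessive functions ($q\ge0$) are nearly Borel and right-continuous along paths. Local martingales of a Hunt process do not jump at predictable times. For these facts see \cite{Sharpe}.

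As in \cite{K}, the Revuz correspondence $\nu\mapsto A^\nu$ identifies positive smooth measures on $E_{0,T}$ with finite positive natural additive functionals which do not charge $[\zeta_\upsilon,\infty)$. For signed $\nu$ we put $A^\nu=A^{\nu^+}-A^{\nu^-}$. A measurable subset of $E_{0,T}$ is $m_1$-null if and only if $X$ spends zero time in it, $P_z$-a.s.\ for q.e.\ $z$.

\section{Envelopes of optional processes and measurable functions}\label{sec3}

For an optional process $Z$ with values in $[-\infty,\infty]$ we set
\[
\ov Z_t=\lim_{\delta\downarrow0}\ \sup_{t<s<t+\delta}Z_s,\qquad
Z^\sharp_t=\lim_{\delta\downarrow0}\ \esssup_{t<s<t+\delta}Z_s,
\]
where the essential supremum refers to Lebesgue measure. The processes $\un Z$ and $Z^\flat$ are defined in the same way with infima. All four are progressive \cite[Chapter IV]{DM1}. Note that the value $Z_t$ does not enter $\ov Z_t$ for $t<T$.

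\begin{lm}\label{env}
Let $Z,Z'$ be optional.
\begin{enumerate}[\rm(i)]
\item Suppose that $Z'_\tau\le Z_\tau\vee\ov Z_\tau$ for all $\tau\in\TT$. Then a right-continuous adapted process which dominates $Z$ on $[\alpha,\beta)$, or on $(\alpha,\beta)$, also dominates $Z'$ there. Moreover, $\ov{Z'}_\alpha\le\ov Z_\alpha$ for all $\alpha\in\TT$.
\item If $Z'$ is an optional version of $Z^\sharp$, then $Z\le Z'$ $dt\otimes P$-a.e., and $\ov{Z'}_\alpha=Z'_\alpha$ for all $\alpha\in\TT$.
\end{enumerate}
\end{lm}
\begin{proof}
(i) The right-continuous process dominates $Z\vee\ov Z$ on the interval, so it dominates $Z'$ by (P1). Apply this to a rational constant $r$ on $(\alpha,\beta)$, where $\beta=\inf\{t>\alpha:Z_t>r\}\wedge T$. On $\{\alpha<T,\ov Z_\alpha<r\}$ we have $\beta>\alpha$, and hence $\ov{Z'}_\alpha\le r$. The assertion is trivial on $\{\alpha=T\}$.

(ii) By Lebesgue's density theorem, $Z_t\le Z^\sharp_t$ for a.e.\ $t$. By Fubini's theorem $Z\le Z'$ a.e., and so $\ov{Z'}\ge Z^\sharp$. The opposite inequality is proved as in (i), with $\beta=\inf\{t>\alpha:\int_\alpha^t\ind_{\{Z_s>r\}}\,ds>0\}\wedge T$.
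\end{proof}

\begin{df}
Let $h$ be a measurable function and $Z=h(X)$. By Blumenthal's law, $\ov Z_0,\un Z_0,Z^\sharp_0,Z^\flat_0$ are $P_z$-a.s.\ constant. We denote their values by $\ov h(z),\un h(z),h^\sharp(z),h^\flat(z)$.
\end{df}

\begin{lm}\label{fine}
Let $h$ be nearly Borel on a full set $F$. Then $\ov h$ is nearly Borel on $F$, and $\ov h(X)$ is an optional version of $\ov{h(X)}$ under $P_\gamma$ for every law $\gamma$ on $F$. The same holds for the other three envelopes.
\end{lm}
\begin{proof}
For $r\in\mathbb Q$ let $\kappa_r=\inf\{t>0:h(X_t)>r\}$. Since $t+\kappa_r\circ\theta_t\downarrow\kappa_r$ as $t\downarrow0$, the function $e_r(z)=E_ze^{-\kappa_r}$ is $1$-excessive. Hence $\ov h=\sup\{r:e_r=1\}$ is nearly Borel. The strong Markov property gives $\ov{h(X)}_\tau=\ov h(X_\tau)$ a.s.\ for $\tau\in\TT$. For $h^\sharp$ use $\kappa_r=\inf\{t:\int_0^t\ind_{\{h>r\}}(X_s)\,ds>0\}$. For the lower envelopes replace $h$ by $-h$.
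\end{proof}

\section{Reflected BSDEs}\label{sec4}

In this section the filtered space is arbitrary. We make the following assumptions.
\begin{enumerate}[({A}1)]
\item $L\le U$ are optional processes with values in $[-\infty,\infty]$, $L^+$ and $U^-$ are of class (D), and $L_T=U_T=:\xi$.
\item $V$ is an adapted c\`adl\`ag process of integrable variation with $V_0=0$. The generator $f(t,y)$ is progressive for fixed $y$, and for some $\lambda\ge0$ the function $y\mapsto f(t,y)-\lambda y$ is continuous and nonincreasing. Moreover, $E\int_0^T|f(t,0)|\,dt<\infty$, and $\int_0^T|f(t,y)|\,dt<\infty$ a.s.\ for every $y$.
\end{enumerate}
The equality $L_T=U_T$ is only a way of recording the terminal condition. We write $\pm\infty$ for the barrier which equals $\pm\infty$ on $[0,T)$ and $\xi$ at $T$. Since $\sup_{|y|\le c}|f(t,y)|\le|f(t,c)|+|f(t,-c)|+2\lambda c$, we have
\begin{equation}\label{eq4.1}
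\int_0^T\sup_{|y|\le N_t}|f(t,y)|\,dt<\infty\quad\mbox{a.s., for every martingale }N\ge0.
\end{equation}

\subsection{Definition of a solution and local properties}

For an optional process $Y$ of class (D) put $\Phi_t=\int_0^tf(s,Y_s)\,ds+V_t$. We call $\beta\in\TT$ \emph{admissible} for $Y$ if $E\int_0^\beta|f(s,Y_s)|\,ds<\infty$. By (P3) and (\ref{eq4.1}), $\Phi$ is well defined and there is a chain of admissible times.

\begin{df}
Let $Y$ be optional of class (D). We say that $Y$ is a \emph{subsolution} of RBSDE$(f+dV,L,U)$ if $Y\le U$ and, for all stopping times $\alpha\le\beta$ with $\beta$ admissible and every martingale $M$,
\begin{equation}\label{sub}
M\ge L+\Phi\mbox{ on }[\alpha,\beta)\ \Longrightarrow\ E(Y+\Phi-M)^+_\alpha\le E(Y+\Phi-M)^+_\beta.
\end{equation}
It is a \emph{supersolution} if $Y\ge L$ and, for the same $\alpha,\beta,M$,
\begin{equation}\label{super}
M\le U+\Phi\mbox{ on }[\alpha,\beta)\ \Longrightarrow\ E(Y+\Phi-M)^-_\alpha\le E(Y+\Phi-M)^-_\beta.
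\end{equation}
It is a \emph{solution} if it is both.
\end{df}

\begin{uw}\label{rem}
(a) Replacing $Y,L,U,V,f(t,y)$ by $-Y,-U,-L,-V,-f(t,-y)$ interchanges subsolutions and supersolutions. So each statement below has a symmetric counterpart.

(b) If $Y+\Phi$ is a local martingale, then (\ref{sub}) and (\ref{super}) hold for any barriers.

(c) A subsolution $Y$ remains a subsolution if $f$ is replaced by $f'\ge f$, provided that $K_t=\int_0^t(f'-f)(s,Y_s)\,ds$ is integrable. Indeed, if $M\ge L+\Phi+K$ on $[\alpha,\beta)$, apply (\ref{sub}) to $M-E(K_\alpha|\FF_\cdot)$ and use $K_\alpha\le K_\beta$.
\end{uw}

\begin{lm}\label{stab}
Let $Y^n$ be subsolutions of {\rm RBSDE}$(f_n+dV,L,U)$ such that $|Y^n|\le N$ for some martingale $N$, and $Y^n\to Y$ pointwise. Suppose that $f_n(s,Y^n_s)\to f(s,Y_s)$ and $|f_n(s,Y^n_s)|\le g_s$, where $g$ is progressive and $\int_0^Tg_s\,ds<\infty$. Then $Y$ is a subsolution of {\rm RBSDE}$(f+dV,L,U)$.
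\end{lm}
\begin{proof}
Let $\alpha,\beta,M$ be as in (\ref{sub}), and let $\{\rho_k\}$ be the chain of $g$. For fixed $k$, the variables $\eta_n=\int_0^{\rho_k}|f_n(s,Y^n_s)-f(s,Y_s)|\,ds$ tend to $0$ in $L^1$. We may apply (\ref{sub}) to $Y^n$, the times $\alpha\wedge\rho_k$, $\beta\wedge\rho_k$ and the martingale $M+E(\eta_n|\FF_\cdot)$. Let $n\to\infty$ and then $k\to\infty$, using uniform integrability.
\end{proof}

The next lemma says that the differential inequality holds away from the barrier.

\begin{lm}\label{eps}
Let $Y$ be a subsolution, and let $\alpha\le\beta$ with $\beta$ admissible. If $Y\ge L+\ve$ on $[\alpha,\beta)$ for some $\ve>0$, then $Y_\alpha+\Phi_\alpha\le E(Y_\beta+\Phi_\beta|\FF_\alpha)$.
\end{lm}
\begin{proof}
Let $\tilde Y$ be $Y+\Phi$ stopped at $\beta$, and let $S$ be the Snell envelope of $\psi=\tilde Y-\ve\ind_{[0,\beta)}$. For $\alpha\le\tau\le\beta$ take a martingale $M$ with $M_\tau=S_\tau$ and $M\ge\psi$ on $[\tau,T]$. Then $M\ge L+\Phi$ on $[\tau,\beta)$ and $M_\beta\ge\tilde Y_\beta$, so (\ref{sub}) gives $\tilde Y_\tau\le S_\tau$. Hence
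\[
E\psi_\tau\le ES_\tau-\ve P(\tau<\beta)\le ES_\alpha-\ve P(\tau<\beta).
\]
Choose $\alpha\le\tau_n\le\beta$ with $E\psi_{\tau_n}\to ES_\alpha$. Then $P(\tau_n<\beta)\to0$, and since $\psi$ is of class (D), $ES_\alpha=E\tilde Y_\beta$. As $S_\alpha\ge E(\tilde Y_\beta|\FF_\alpha)$, we get $\tilde Y_\alpha\le S_\alpha=E(\tilde Y_\beta|\FF_\alpha)$.
\end{proof}

The following lemma is our substitute for right-continuity.

\begin{lm}\label{loc}
Let $Y$ be a subsolution and $Z$ an optional process with $Y_\tau\le Z_\tau$ for all $\tau\in\TT$. Then
\[
Y_\alpha\le L_\alpha\vee\ov L_\alpha\vee\un Z_\alpha,\qquad\alpha\in\TT.
\]
\end{lm}
\begin{proof}
The inequality is trivial on $\{\alpha=T\}$. Since there is a chain of admissible times, it suffices to take an admissible $\rho\ge\alpha$ and $r\in\mathbb Q$, and to show that $Y_\alpha\le r$ on
\[
A=\{\alpha<\rho,\ L_\alpha\vee\ov L_\alpha\vee\un Z_\alpha<r\}\in\FF_\alpha.
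\]
Put $\vartheta=\inf\{t\ge\alpha:L_t+\Phi_t>r+\Phi_\alpha\}\wedge\rho$. As $\Phi$ is right-continuous, $\vartheta>\alpha$ on $A$, and the optional set
\[
H=\{(t,\omega):\omega\in A,\ \alpha<t<\vartheta,\ Z_t+\Phi_t\le r+\Phi_\alpha\}
\]
has projection $A$. Take $\tau_n$ as in (P1), and let $\beta_n=\tau_n\wedge\vartheta$ on $A$ and $\beta_n=\alpha$ off $A$. Apply (\ref{sub}) to $\alpha,\beta_n$ and $M=E(r+\Phi_\alpha|\FF_\cdot)$. The contributions of $\Omega\setminus A$ cancel, and we get
\[
E\ind_A(Y_\alpha-r)^+\le E\ind_{A\cap\{\tau_n=\infty\}}(Y_\vartheta+\Phi_\vartheta-r-\Phi_\alpha)^+\longrightarrow0.\qedhere
\]
\end{proof}

\begin{uw}\label{syst}
If $f=0$ and $V=0$, this proof uses $Y$ only through its values at stopping times. It therefore applies to any family of integrable $\FF_\tau$-measurable variables $Y(\tau)$, $\tau\in\TT$, which satisfies (\ref{sub}) and is \emph{consistent}, i.e.\ $Y(\sigma)=Y(\tau)$ on $\{\sigma=\tau\}$.
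\end{uw}

\subsection{Comparison}

Let $a$ and $b$ be optional versions of $L\vee\un U$ and $U\wedge\ov L$. We call
\[
\Gamma(L,U)=\{a<b\}
\]
the \emph{conflict set} of the barriers. It is evanescent if $L=-\infty$ or $U=+\infty$.

\begin{tw}\label{comp}
Let $(f,V)$ and $(f',V')$ satisfy {\rm(A2)} with the same $\lambda$. Let $Y$ be a subsolution of {\rm RBSDE}$(f+dV,L,U)$ and $Y'$ a supersolution of {\rm RBSDE}$(f'+dV',L,U)$. If $Y\le Y'$ on $\Gamma(L,U)$, then for all $\alpha\le\rho$ in $\TT$,
\begin{equation}\label{eq4.4}
(Y_\alpha-Y'_\alpha)^+\le e^{\lambda T}E\Big((Y_\rho-Y'_\rho)^++\int_\alpha^\rho(f-f')^+(s,Y'_s)\,ds+|V-V'|_T\,\Big|\,\FF_\alpha\Big),
\end{equation}
where $|V-V'|_T$ is the total variation.
\end{tw}
\begin{proof}
Put $Z=Y-Y'$, and let $\eta$ be the variable under the conditional expectation. We may assume that $E\eta<\infty$. Fix $\ve>0$ and $\alpha\le\tau\le\rho$, and let
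\[
\vartheta=\inf\{t\ge\tau:Z_t\le\ve\}\wedge\rho.
\]
We claim that
\begin{equation}\label{eq4.5}
Z_\vartheta\le\ve\quad\mbox{on }\{\vartheta<\rho\}.
\end{equation}
We argue on the event $\{\vartheta<\rho,Z_\vartheta>\ve\}$, with all processes evaluated at $\vartheta$. There $\un Z\le\ve$, because the infimum defining $\vartheta$ is not attained. Also $L\le Y'<Y\le U$. By Lemma \ref{loc} and its symmetric counterpart,
\[
(Y\le\un Y\ \mbox{ or }\ Y\le\ov L)\quad\mbox{and}\quad(Y'\ge\ov{Y'}\ \mbox{ or }\ Y'\ge\un U).
\]
Each of the four combinations is impossible.
\begin{itemize}
\item If $Y\le\un Y$ and $Y'\ge\ov{Y'}$, then $Z\le\un Y-\ov{Y'}\le\un Z\le\ve$.
\item If $Y\le\un Y$ and $Y'\ge\un U$, then $Y\le\un Y\le\un U\le Y'$.
\item If $Y\le\ov L$ and $Y'\ge\ov{Y'}$, then $Y\le\ov L\le\ov{Y'}\le Y'$.
\item If $Y\le\ov L$ and $Y'\ge\un U$, then $a\le Y'<Y\le b$. So we are in $\Gamma(L,U)$, where $Y\le Y'$ by assumption.
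\end{itemize}
This proves (\ref{eq4.5}).

On $[\tau,\vartheta)$ we have $Y\ge L+\ve$, $Y'\le U-\ve$ and
\[
f(s,Y_s)-f'(s,Y'_s)\le\lambda Z_s^++(f-f')^+(s,Y'_s).
\]
Let $\{\rho_k\}$ be a chain admissible for both $Y$ and $Y'$. Apply Lemma \ref{eps} to $Y$, and its counterpart to $Y'$, between $\tau\wedge\rho_k$ and $\vartheta\wedge\rho_k$. Subtract, let $k\to\infty$, use (\ref{eq4.5}), and let $\ve\to0$. This gives
\[
Z^+_\tau\le E\Big(\eta+\lambda\int_\tau^\rho Z_s^+\,ds\,\Big|\,\FF_\tau\Big),\qquad\alpha\le\tau\le\rho.
\]
Let $N\ge Z^+$ be a martingale. By induction on $n$, on $[\alpha,\rho]$ we have
\[
Z_t^+\le\sum_{j<n}\frac{(\lambda(T-t))^j}{j!}E(\eta|\FF_t)+\frac{(\lambda(T-t))^n}{n!}N_t.
\]
Letting $n\to\infty$ yields (\ref{eq4.4}).
\end{proof}

\begin{wn}\label{apr}
If $Y$ is a subsolution and $N\ge L^+$ is a martingale, then
\[
Y_t\le N_t+e^{\lambda T}E\Big(\int_0^Tf^+(s,N_s)\,ds+|V|_T\,\Big|\,\FF_t\Big).
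\]
In particular, every solution is bounded in absolute value by a martingale which depends only on $L,U,V,\lambda$ and $f(\cdot,0)$.
\end{wn}
\begin{proof}
Compare $Y$, which is a subsolution for the barriers $L,+\infty$, with the supersolution $N$ of RBSDE$(0,L,+\infty)$. For the second assertion use $f^+(s,N_s)\le|f(s,0)|+\lambda N_s$ and symmetry.
\end{proof}

\subsection{Equations with zero right-hand side and Dynkin games}\label{sec4.3}

An \emph{upper hedge from} $\alpha\in\TT$ is a pair $(\sigma,M)$ consisting of a stopping time $\sigma\in\TT$ with $\sigma\ge\alpha$ and a martingale $M$ such that
\[
M\ge L\mbox{ on }[\alpha,\sigma),\qquad M_\sigma\ge U_\sigma.
\]
A \emph{lower hedge} is defined by $M\le U$ on $[\alpha,\sigma)$ and $M_\sigma\le L_\sigma$. Put
\[
\Theta_t(w)=L_t\vee\big[U_t\wedge\big(\ov L_t\vee(w\wedge\un U_t)\big)\big].
\]

\begin{stw}\label{lin}
Let $N\ge L^+\vee U^-$ be a martingale. There is a solution $Y^{\max}$ of {\rm RBSDE}$(0,L,U)$ such that
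\begin{equation}\label{eq4.6}
Y^{\max}_\alpha=\essinf\{M_\alpha:(\sigma,M)\mbox{ is an upper hedge from }\alpha\},\qquad\alpha\in\TT.
\end{equation}
The infimum is the limit of a decreasing sequence, $|Y^{\max}|\le N$, and
\begin{equation}\label{eq4.7}
Y^{\max}_\alpha=\Theta_\alpha(w)\quad\mbox{whenever}\quad\un{Y^{\max}}_\alpha\le w\le\ov{Y^{\max}}_\alpha.
\end{equation}
In particular, $Y^{\max}=b$ on $\Gamma(L,U)$. Symmetrically, the essential supremum over lower hedges defines a solution $Y^{\min}$, and $Y^{\min}=a$ on $\Gamma(L,U)$.
\end{stw}
\begin{proof}
Denote the right-hand side of (\ref{eq4.6}) by $Y(\alpha)$. In this proof ``hedge'' means upper hedge.

\emph{Step 1: elementary properties.} The pair $(T,N)$ is a hedge from every $\alpha$. Suppose that $(\sigma^1,M^1)$ satisfies the conditions for a hedge from $\alpha$ on a set $A\in\FF_\alpha$, and $(\sigma^2,M^2)$ satisfies them off $A$. Then
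\[
\big(\sigma^1\ind_A+\sigma^2\ind_{A^c},\ E(M^1_T\ind_A+M^2_T\ind_{A^c}|\FF_\cdot)\big)
\]
is a hedge from $\alpha$. So the set in (\ref{eq4.6}) is directed downwards. Pasting with $(T,N)$ in this way shows that the family $Y(\cdot)$ is consistent and that $Y(\alpha)\le U_\alpha\wedge N_\alpha$. It also shows that, for a hedge $(\sigma,M)$ from $\alpha$ and $\beta\ge\alpha$,
\begin{equation}\label{eq4.8}
M_\beta\ge Y(\beta)\quad\mbox{on }\{\beta\le\sigma\}.
\end{equation}
For every hedge, $M_\alpha=E(M_\sigma|\FF_\alpha)\ge-N_\alpha$. Moreover, $M_\alpha\ge U_\alpha$ on $\{\sigma=\alpha\}$, and $M_\alpha\ge L_\alpha\vee\ov L_\alpha$ on $\{\sigma>\alpha\}$ by right-continuity. Thus $|Y(\alpha)|\le N_\alpha$ and
\begin{equation}\label{eq4.9}
L_\alpha\vee(U_\alpha\wedge\ov L_\alpha)\le Y(\alpha)\le U_\alpha.
\end{equation}

\emph{Step 2: the family satisfies (\ref{sub}) and (\ref{super}).} Let $M\ge L$ on $[\alpha,\beta)$, and let $(\sigma,M')$ be a hedge from $\beta$. Put $\eta=(M'_\beta-M_\beta)^+$. The martingale $M''$ with terminal value $M_\beta+\eta+M'_T-M'_\beta$ equals $M+E(\eta|\FF_\cdot)$ on $[0,\beta]$ and dominates $M'$ on $[\beta,T]$. So $(\sigma,M'')$ is a hedge from $\alpha$, and $Y(\alpha)-M_\alpha\le E(\eta|\FF_\alpha)$. Letting $M'_\beta\downarrow Y(\beta)$ gives (\ref{sub}).

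Now let $M\le U$ on $[\alpha,\beta)$, and let $(\sigma,M')$ be a hedge from $\alpha$. On $\{\sigma<\beta\}$ we have $M_\sigma\le U_\sigma\le M'_\sigma$. Together with (\ref{eq4.8}) this gives
\[
E(M-M')^+_\alpha\le E(M-M')^+_{\sigma\wedge\beta}\le E(M_\beta-Y(\beta))^+.
\]
Letting $M'_\alpha\downarrow Y(\alpha)$ gives (\ref{super}).

\emph{Step 3: the family comes from a process.} Let $Z,Z'$ be optional, with $Z'_\tau\le Y(\tau)\le Z_\tau\le U_\tau$ for all $\tau\in\TT$, and let $\un Z_\alpha\le w\le\ov{Z'}_\alpha$. By Lemma \ref{loc}, its counterpart and Remark \ref{syst},
\[
U_\alpha\wedge\un U_\alpha\wedge w\le Y(\alpha)\le L_\alpha\vee\ov L_\alpha\vee(w\wedge\un U_\alpha).
\]
Combined with (\ref{eq4.9}), this says that $Y(\alpha)=\Theta_\alpha(w)$.

Take first $Z_t=Z'_t=Y(t)$ for $t\in Q$, and $Z_t=U_t$, $Z'_t=L_t$ for $t\notin Q$. Then $\un Z\le\ov{Z'}$, so $Y(\alpha)=\Theta_\alpha(\un Z_\alpha)$. The process $\Theta(\un Z)$ is progressive. Let $Y^{\max}$ be its optional version; by Steps 1 and 2 it is a solution. Taking next $Z=Z'=Y^{\max}$ gives (\ref{eq4.7}). Finally, where $a_\alpha<b_\alpha$ we have $\un U_\alpha<\ov L_\alpha$ and $L_\alpha<b_\alpha$, so $\Theta_\alpha(w)=b_\alpha$ for every $w$.
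\end{proof}

\begin{wn}\label{game}
Let $L\le U$ be optional of class {\rm(D)} with $L_T=U_T$, and let $J(\tau,\sigma)=L_\tau\ind_{\{\tau<\sigma\}}+U_\sigma\ind_{\{\sigma\le\tau\}}$. Then
\[
Y^{\max}_\alpha=\essinf_{\sigma\ge\alpha}\esssup_{\tau\ge\alpha}E(J(\tau,\sigma)|\FF_\alpha),\quad
Y^{\min}_\alpha=\esssup_{\tau\ge\alpha}\essinf_{\sigma\ge\alpha}E(J(\tau,\sigma)|\FF_\alpha).
\]
The two values coincide for every $\alpha\in\TT$ if and only if $U_\alpha\wedge\ov L_\alpha\le L_\alpha\vee\un U_\alpha$ a.s.\ for every $\alpha\in\TT$.
\end{wn}
\begin{proof}
Fix $\sigma$. By (P3) applied to $J(\cdot,\sigma)$, the inner supremum is the least value of $M_\alpha$ for which $(\sigma,M)$ is an upper hedge. This gives the first formula. The second follows by symmetry, because paying $L_\tau$ instead of $U_\sigma$ on $\{\tau=\sigma\}$ does not change the inner infimum (replace $\sigma$ by $T$ on $\{\sigma\ge\tau\}$). If $\Gamma(L,U)$ is evanescent, then $Y^{\max}=Y^{\min}$ by Theorem \ref{comp}. Otherwise these processes differ on $\Gamma(L,U)$.
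\end{proof}

\subsection{Existence and description of all solutions}

\begin{stw}\label{nonlin}
If $\Gamma(L,U)$ is evanescent, then {\rm RBSDE}$(f+dV,L,U)$ has exactly one solution.
\end{stw}
\begin{proof}
Uniqueness follows from Theorem \ref{comp}. We prove existence in three steps.

\emph{Step 1: $f$ does not depend on $y$.} Then $\Phi$ is given. The barriers $L+\Phi$, $U+\Phi$ satisfy (A1). Subtract $\Phi$ from the solution which Proposition \ref{lin} provides for them.

\emph{Step 2: $f$ is Lipschitz in $y$, with constant $K$.} Let $Y^0=0$, and let $Y^{n+1}$ be the solution with generator $f(s,Y^n_s)$. By Theorem \ref{comp},
\[
|Y^{n+1}_t-Y^n_t|\le KE\Big(\int_t^T|Y^n_s-Y^{n-1}_s|\,ds\,\Big|\,\FF_t\Big).
\]
So $|Y^{n+1}_t-Y^n_t|\le N_t(K(T-t))^n/n!$, where $N\ge|Y^1|$ is a martingale. Thus $Y^n$ converges uniformly, a.s., and the limit is a solution by Lemma \ref{stab}.

\emph{Step 3: the general case.} Put $f^0(t,y)=f(t,y)-f(t,0)-\lambda y$ and
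\[
f_n(t,y)=f(t,0)+\lambda y+n\int_0^{1/n}\big(T_n(f^0(t,y+r))-T_n(f^0(t,r))\big)\,dr.
\]
Each $f_n$ is Lipschitz in $y$, satisfies (A2) with the same $\lambda$, and has $f_n(\cdot,0)=f(\cdot,0)$. Moreover, $f_n(t,\cdot)\to f(t,\cdot)$ locally uniformly. By Corollary \ref{apr}, the corresponding solutions satisfy $|Y^n|\le N$ for a single martingale $N$.

Let $\delta_n(s)=\sup_{|y|\le N_s}|f_n-f|(s,y)$ and $g_s=\sup_n\sup_{|y|\le N_s}|f_n(s,y)|$. Then $\delta_n\to0$ and $\delta_n\le2g$. By (\ref{eq4.1}) applied to $N+1$, $\int_0^Tg_s\,ds<\infty$. Let $\{\rho_k\}$ be the chain of $g$. Theorem \ref{comp} with $\rho=\rho_k$ and Doob's maximal inequality give
\[
P\big(\sup_t|Y^n_t-Y^m_t|>\ve\big)\le P(\rho_k<T)+\frac{e^{\lambda T}}{\ve}E\Big(2N_T\ind_{\{\rho_k<T\}}+\int_0^{\rho_k}(\delta_n+\delta_m)\,ds\Big).
\]
Letting $n,m\to\infty$ and then $k\to\infty$ shows that $Y^n$ converges uniformly in probability. The limit is a solution by Lemma \ref{stab}, applied to a subsequence.
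\end{proof}

\begin{tw}\label{class}
Assume {\rm(A1), (A2)}. Every solution $Y$ of {\rm RBSDE}$(f+dV,L,U)$ satisfies $a\le Y\le b$ on $\Gamma(L,U)$. Conversely, let $G$ be optional with $a\le G\le b$ on $\Gamma(L,U)$. Then there is exactly one solution with $Y=G$ on $\Gamma(L,U)$, and it is nondecreasing in $G$.
\end{tw}
\begin{proof}
Lemma \ref{loc} with $Z=U$ gives $Y_\alpha\le L_\alpha\vee\ov L_\alpha\vee\un U_\alpha$. On $\{a_\alpha<b_\alpha\}$ the right-hand side is $\ov L_\alpha$, so $Y_\alpha\le b_\alpha$ there. Symmetrically, $Y_\alpha\ge a_\alpha$. Uniqueness and monotonicity follow from Theorem \ref{comp}.

To prove existence, define new barriers by
\begin{equation}\label{eq4.10}
L'=U'=G\ \mbox{ on }\Gamma(L,U),\qquad L'=L,\ U'=U\ \mbox{ elsewhere}.
\end{equation}
At every stopping time, $L\le L'\le L\vee\ov L$ and $U\wedge\un U\le U'\le U$. By Lemma \ref{env}(i), $L',U'$ satisfy (A1), and $\ov{L'}\le\ov L$, $\un{U'}\ge\un U$ at stopping times. Hence, off $\Gamma(L,U)$,
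\[
U'\wedge\ov{L'}\le b\le a\le L'\vee\un{U'}.
\]
On $\Gamma(L,U)$ we have $L'=U'$. So $\Gamma(L',U')$ is evanescent, and RBSDE$(f+dV,L',U')$ has a solution $Y$ by Proposition \ref{nonlin}.

Clearly $L\le Y\le U$, and $Y=G$ on $\Gamma(L,U)$. If $M\ge L+\Phi$ on $[\alpha,\beta)$, then $M\ge L'+\Phi$ there, by Lemma \ref{env}(i) applied to $M-\Phi$. Thus $Y$ satisfies (\ref{sub}) for the barrier $L$. Symmetrically, it satisfies (\ref{super}) for $U$.
\end{proof}

\section{PDEs with two reflecting barriers}\label{sec5}

Let $\varphi:E\to\BR$ and $f:E_{0,T}\times\BR\to\BR$ be Borel, and let $\mu$ be a smooth measure on $E_{0,T}$. We regard $\varphi$ as a function on $\partial$ with $\varphi(\dagger)=0$. On $\partial$ we always set $f=0$ and $h_1=h_2=\varphi$; no compatibility between $\varphi$ and the barriers is required. Hypotheses (H1)--(H4) below are those of \cite{K}.
\begin{enumerate}
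\item[(H1)] $E_z\big(|\varphi(X_T)|+\int_0^T|f(X_t,0)|\,dt+A^{|\mu|}_T\big)<\infty$ for q.e.\ $z$.
\item[(H2)] For some $\lambda\ge0$ and all $z$, the function $y\mapsto f(z,y)-\lambda y$ is nonincreasing.
\item[(H3)] $f(z,\cdot)$ is continuous for all $z$.
\item[(H4)] For every $y$, $\int_0^T|f(X_t,y)|\,dt<\infty$ $P_z$-a.s.\ for q.e.\ $z$.
\item[(B)] $h_1\le h_2$ are measurable with values in $[-\infty,\infty]$, and $h_1^+,h_2^-$ are of class (D).
\end{enumerate}
Under these hypotheses there is a full set $F$ on which $h_1,h_2$ are nearly Borel and $A^\mu$ is an additive functional, and such that
\begin{equation}\label{eq5.1}
f(X_t,y),\qquad V=A^\mu,\qquad L=h_1(X),\qquad U=h_2(X)
\end{equation}
satisfy (A1), (A2) under $P_z$ for every $z\in F$. We call such a set \emph{good}.

Let $\Gamma$ be given by (\ref{eq1.3}). By Lemma \ref{fine} we may take $a=(h_1\vee\un h_2)(X)$ and $b=(h_2\wedge\ov h_1)(X)$. Then $\Gamma(L,U)=\{X\in\Gamma\}$.

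\begin{df}
A measurable function $u$ is a solution of the obstacle problem (\ref{eq1.1}), denoted by OP$(\varphi,f+d\mu,h_1,h_2)$, if for q.e.\ $z$ the process $u(X)$ solves the RBSDE with data (\ref{eq5.1}) under $P_z$. Solutions which agree q.e.\ are identified.
\end{df}

The next proposition shows that the solutions under the various laws $P_z$ come from one function.

\begin{stw}\label{markov}
Let $F$ be a good set disjoint from $\Gamma$. For $z\in F$ let $Y^z$ be the solution of the RBSDE with data {\rm(\ref{eq5.1})} under $P_z$, and let $u(z)$ be the a.s.\ value of $Y^z_0$. Then $u$ is nearly Borel on $F$, and $Y^z=u(X)$ under $P_z$ for every $z\in F$.
\end{stw}
\begin{proof}
\emph{Step 1: $f=0$, $\mu=0$, and $h_1,h_2$ are bounded.} For every law $\gamma$ on $F$, the equation has a unique solution $Y^\gamma=Y^{\max}=Y^{\min}$ under $P_\gamma$. By Blumenthal's law, $Y^\gamma_0=v_\gamma(X_0)$ for some Borel function $v_\gamma$.

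Let $(\sigma,M)$ be an upper hedge from $0$ under $P_\gamma$. We choose versions such that $\sigma$ is an $(\FF^0_{t+})$-stopping time, $M_q$ is $\FF^0_q$-measurable for $q\in Q$, and $M_t=\limsup_{q\downarrow t}M_q$ for $t\notin Q$. In particular, $M_0=v(X_0)$ with $v$ Borel.

The martingale property amounts to the countably many identities $E_\gamma((M_T-M_q)\ind_B|X_0)=0$, where $q\in Q$ and $B$ runs over a countable algebra generating $\FF^0_q$. The remaining properties of a hedge concern its paths and hold outside one $P_\gamma$-null set. Hence $(\sigma,M)$ is an upper hedge under $P_z$ for $\gamma$-a.e.\ $z$, and $u\le v$ $\gamma$-a.e.\ by (\ref{eq4.6}). Taking a sequence of hedges with $M_0\downarrow Y^\gamma_0$, we get $u\le v_\gamma$ $\gamma$-a.e. Lower hedges give the opposite inequality. Thus
\begin{equation}\label{eq5.2}
u=v_\gamma\quad\gamma\mbox{-a.e.}
\end{equation}
Since $\gamma$ is arbitrary, $u$ is universally measurable.

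Now fix $z\in F$ and $\alpha\in\TT$, and let $\gamma$ be the law of $X_\alpha$ under $P_z$. Take $(\sigma,M)$ as above, and let $\tilde M=E_z(M_T\circ\theta_\alpha|\FF_\cdot)$. By the strong Markov property, $\tilde M_{\alpha+t}=M_t\circ\theta_\alpha$. Since $X$ is constant after $T$, the pair $((\alpha+\sigma\circ\theta_\alpha)\wedge T,\tilde M)$ is an upper hedge from $\alpha$ under $P_z$. So $Y^z_\alpha\le v(X_\alpha)$, and in the limit $Y^z_\alpha\le v_\gamma(X_\alpha)$. Using also lower hedges and (\ref{eq5.2}), we obtain
\begin{equation}\label{eq5.3}
Y^z_\alpha=u(X_\alpha)\quad P_z\mbox{-a.s.},\qquad\alpha\in\TT.
\end{equation}

Let $(G_n)$ be the resolvent of $X$, and put $w=\limsup_{n\to\infty}nG_nu$. Each $G_nu$ is a difference of bounded $n$-excessive functions, so $w$ is nearly Borel. By (\ref{eq5.3}), $nG_nu(z)=E_z\int_0^\infty ne^{-nt}Y^z_t\,dt$. Fatou's lemma and Blumenthal's law give $\un{Y^z}_0\le w(z)\le\ov{Y^z}_0$. Therefore, by (\ref{eq4.7}),
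\[
u=h_1\vee\big[h_2\wedge\big(\ov h_1\vee(w\wedge\un h_2)\big)\big]\quad\mbox{on }F.
\]
So $u$ is nearly Borel, $u(X)$ is optional, and (\ref{eq5.3}) gives $Y^z=u(X)$.

In the remaining steps we use the following observation. Suppose that $u_n$ are nearly Borel and $u_n(X)\to Y^z$ uniformly in $P_z$-probability for every $z\in F$. Taking $t=0$, we see that $u_n\to u$ everywhere on $F$. Hence $u$ is nearly Borel and $Y^z=u(X)$.

\emph{Step 2: $f=0$ and $\mu=0$.} The truncation $T_k$ commutes with $\vee$, $\wedge$ and the envelopes. So Step 1 applies to the barriers $T_k(h_1),T_k(h_2)$ and yields functions $u_k$.

Fix $z\in F$ and a martingale $N\ge L^+\vee U^-$, and put $N^k=E_z((N_T-k)^+|\FF_\cdot)$. Since $N^k\ge(N-k)^+$ and $U\ge Y^z\ge L\vee(-N)$, we have $T_k(L)\le Y^z+N^k$ and $T_k(U)\le U+N^k$. Hence $Y^z+N^k$ is a supersolution for the truncated barriers, and $u_k(X)\le Y^z+N^k$ by Theorem \ref{comp}. Symmetrically, $u_k(X)\ge Y^z-N^k$. As $N^k\to0$ uniformly in probability, the observation applies.

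\emph{Step 3: $f$ does not depend on $y$.} In this step $f$ may be nearly Borel. The function $p(z)=E_z\Phi_T$ is a difference of finite excessive functions on $F$, and $p(X)+\Phi$ is a martingale. So $Y^z-p(X)$ solves the equation with zero right-hand side and barriers $(h_1-p)(X)$, $(h_2-p)(X)$. Since $p(X)$ is right-continuous and of class (D), Step 2 applies to these barriers.

\emph{Step 4: the general case.} By Step 3, the Picard iterates in the proof of Proposition \ref{nonlin} have the form $u_n(X)$, with $u_n$ independent of $z$. The observation gives the assertion for Lipschitz $f$. Applying it once more, to the solutions with the generators $f_n$ from that proof, gives the assertion in general.
\end{proof}

We can now prove the main result of the paper.

\begin{tw}\label{main}
Assume {\rm(H1)--(H4)} and {\rm(B)}.
\begin{enumerate}[\rm(i)]
\item For every measurable $g$ satisfying {\rm(\ref{eq1.4})} there is exactly one solution $u^g$ of {\rm OP}$(\varphi,f+d\mu,h_1,h_2)$ such that $u^g=g$ q.e.\ on $\Gamma$. If $g\le g'$ q.e.\ on $\Gamma$, then $u^g\le u^{g'}$ q.e.
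\item Every solution is of the form $u^g$.
\item There exist a smallest and a largest solution. The solution is unique if and only if
\[
h_2\wedge\ov h_1\le h_1\vee\un h_2\quad\mbox{q.e.}
\]
\end{enumerate}
\end{tw}
\begin{proof}
Choose a good set $F$ on which $g$ is nearly Borel and such that (\ref{eq1.4}) holds at all points of $F\cap\Gamma$. Put $h'_i=g$ on $\Gamma$ and $h'_i=h_i$ elsewhere. Then $h_1'(X),h_2'(X)$ are the barriers (\ref{eq4.10}) with $G=g(X)$. By the proof of Theorem \ref{class}, under each $P_z$ with $z\in F$ they satisfy (A1) and have an evanescent conflict set. Taking $t=0$, we see that the set (\ref{eq1.3}) formed from $h_1',h_2'$ does not meet $F$.

Proposition \ref{markov} now gives a solution $u$ for the barriers $h'_1,h'_2$. By the proof of Theorem \ref{class}, $u$ is also a solution for $h_1,h_2$, and $u=g$ on $F\cap\Gamma$.

Let $u,u'$ be solutions with $u\le u'$ q.e.\ on $\Gamma$. For q.e.\ $z$ we then have $u(X)\le u'(X)$ on $\Gamma(L,U)$ under $P_z$, so $u(z)\le u'(z)$ by Theorem \ref{comp}. This completes the proof of (i).

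By Theorem \ref{class} at time $0$, every solution $u$ satisfies (\ref{eq1.4}) with $g=u$. This gives (ii). For (iii) take $g=h_1\vee\un h_2$ and $g=h_2\wedge\ov h_1$, which differ at every point of $\Gamma$.
\end{proof}

\begin{uw}
A point lies outside $\Gamma$ if and only if at least one of the relations
\[
\ov h_1\le h_1,\qquad\un h_2\ge h_2,\qquad h_1=h_2,\qquad\ov h_1\le\un h_2
\]
holds there. This gives the sufficient conditions for uniqueness listed in the Introduction. If $f=0$, $\mu=0$ and both barriers are of class (D), then by Corollary \ref{game} the two extreme solutions are the lower and upper value functions of the Dynkin game. In particular, these functions are measurable.
\end{uw}

\begin{prz}\label{ex}
Let $E=\BR^d$, $\LL_t=\Delta$, $T=2$, and let $\varphi,f,\mu$ vanish. Put $h_1=-1$, $h_2=1$ for $t\le1$, and
\[
h_1(t,x)=\sin\frac1{t-1}-\frac14,\qquad h_2(t,x)=\sin\frac1{t-1}+\frac14,\qquad1<t<2.
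\]
Then $h_2-h_1\ge1/2$ on $E_{0,T}$, and both barriers are smooth off the hyperplane $\{t=1\}$. On this hyperplane $\ov h_1=3/4$ and $\un h_2=-3/4$. So $\Gamma=\{1\}\times\BR^d$, which has positive capacity. For every Borel function $g:\BR^d\to[-3/4,3/4]$ there is exactly one solution with $u(1,\cdot)=g$.
\end{prz}

\section{Penalization and the reaction measure}\label{sec6}

Throughout this section we assume (H1)--(H4) and (B). Equation (\ref{eq1.5}) depends only on the $m_1$-classes of the barriers, and so does the notion of solution used in \cite{K} for measurable barriers. We show that both correspond to our problem with the barriers $h_1^\sharp,h_2^\flat$. For quasi-c\`adl\`ag barriers, $h_1^\sharp=h_1$ and $h_2^\flat=h_2$ q.e.

Suppose that
\begin{equation}\label{eq6.1}
h_1^\sharp\le h_2^\flat\quad\mbox{q.e.}
\end{equation}
By Lemmas \ref{env} and \ref{fine}, these barriers satisfy (B) on a full set, and $\ov{h_1^\sharp}=h_1^\sharp$, $\un{h_2^\flat}=h_2^\flat$. So OP$(\varphi,f+d\mu,h_1^\sharp,h_2^\flat)$ has a unique solution by Theorem \ref{main}.

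\subsection{Convergence of the penalization method}

\begin{lm}\label{penlm}
Assume {\rm(A1), (A2)}. Let $H$ be optional, with $H^+$ of class {\rm(D)} and $H_T=\xi$. Let $Y^m$ solve {\rm RBSDE}$(f_m+dV,H,+\infty)$, where $f_m(t,y)=f(t,y)-m(y-U_t)^+$. Then $Y^m$ decreases to a subsolution $Y^\infty$ of {\rm RBSDE}$(f+dV,H,+\infty)$, and
\[
Y^\infty_\alpha\le H_\alpha\vee\ov H_\alpha\vee U^\flat_\alpha,\qquad\alpha\in\TT.
\]
\end{lm}
\begin{proof}
The sequence decreases by Theorem \ref{comp}. If $N\ge U^-$ is a martingale, then $f_m(\cdot,-N)=f(\cdot,-N)$. So the counterpart of Corollary \ref{apr} bounds $Y^m$ from below uniformly in $m$, and $|Y^m|\le N'$ for a single martingale $N'$. By Remark \ref{rem}(c) and Lemma \ref{stab}, $Y^\infty$ is a subsolution for the generator $f$.

Let $\rho$ belong to the chain of $\sup_{|y|\le N'}|f(\cdot,y)|$, let $\alpha\le\rho$, and let $r'<r$ be rational. It suffices to show that the event
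\[
A=\{\alpha<\rho,\ H_\alpha\vee\ov H_\alpha\vee U^\flat_\alpha<r',\ Y^\infty_\alpha>r\}
\]
is null. Put $\vartheta=\inf\{t\ge\alpha:Y^\infty_t<r\mbox{ or }H_t>r'\}\wedge\rho$. By Lemma \ref{loc}, $\un{Y^\infty}_\alpha>r$ on $A$, so $\vartheta>\alpha$ on $A$. On $[\alpha,\vartheta)$ we have $Y^m\ge r\ge H+(r-r')$. Hence, by Lemma \ref{eps},
\[
mE\int_\alpha^\vartheta(r-U_s)^+\,ds\le E\Big(Y^m_\vartheta-Y^m_\alpha+\int_\alpha^\vartheta f(s,Y^m_s)\,ds+V_\vartheta-V_\alpha\Big).
\]
The right-hand side is bounded in $m$. So $U\ge r$ a.e.\ on $(\alpha,\vartheta)$, which gives $U^\flat_\alpha\ge r$ a.s.\ on $A$. Thus $P(A)=0$.
\end{proof}

Let $u_{n,m}$ be the solution of (\ref{eq1.5}). By this we mean the function of class (D), equal to $\varphi$ on $\partial$, for which $u_{n,m}(X)+\Phi$ is a local martingale under $P_z$ for q.e.\ $z$, where $\Phi$ is formed with the generator
\[
f_{n,m}(z,y)=f(z,y)+n(y-h_1(z))^--m(y-h_2(z))^+.
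\]
It exists and is unique by Theorem \ref{main} with infinite barriers, Lemma \ref{eps} and Remark \ref{rem}(b); see also \cite{K:JFA}.

\begin{tw}\label{pen}
The double sequence $u_{n,m}$ converges q.e.\ as $n,m\to\infty$ if and only if {\rm(\ref{eq6.1})} holds. In that case the limit is the solution of {\rm OP}$(\varphi,f+d\mu,h_1^\sharp,h_2^\flat)$.
\end{tw}
\begin{proof}
We work under $P_z$, with $z$ in a suitable good set. Lemma \ref{penlm} with $H=-\infty$, and with $f_{n,0}$ in place of $f$, gives $\lim_mu_{n,m}(z)\le h_2^\flat(z)$ for every $n$. Symmetrically, $\lim_nu_{n,m}(z)\ge h_1^\sharp(z)$ for every $m$. So (\ref{eq6.1}) is necessary.

Now assume (\ref{eq6.1}), and let $u$ be the solution with barriers $h_1^\sharp,h_2^\flat$. Apply Lemma \ref{penlm} with $H=h_1^\sharp(X)$. By Lemma \ref{env}(ii), $Y^m\ge H\ge h_1(X)$ a.e., so $f_{n,m}(X,Y^m)=f_{0,m}(X,Y^m)$ a.e. By Remark \ref{rem}(b) and Theorem \ref{comp}, $u_{n,m}(X)\le Y^m$ for all $n$.

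Since $\ov H=H\le h_2^\flat(X)$ at stopping times, Lemma \ref{penlm} gives $Y^\infty\le h_2^\flat(X)$. So $Y^\infty$ is a subsolution for the barriers $h_1^\sharp(X),h_2^\flat(X)$, and $Y^\infty\le u(X)$ by Theorem \ref{comp}. Hence $\limsup_{n,m}u_{n,m}(z)\le u(z)$. The lower bound is symmetric.
\end{proof}

The same proof works on any filtered space. For c\`adl\`ag barriers it shows that our solutions coincide with those of \cite{K:NS}, which are limits of the same penalized equations.

\subsection{Solutions with a smooth reaction measure}

Results like the following proposition are known for the classical notion of solution \cite{K:NS,KRz1}. We derive it directly from (\ref{sub}) and (\ref{super}).

\begin{stw}\label{semi}
Let $Y$ solve {\rm RBSDE}$(f+dV,L,U)$, where $L\le\ov L$ and $U\ge\un U$ at all stopping times. Suppose that $L\le W\le U$ for some c\`adl\`ag special semimartingale $W$ with $E|W_0|<\infty$. Then $Y$ is c\`adl\`ag, and $Y+\Phi+R$ is a local martingale for some predictable process $R$ of finite variation with $R_0=0$. Moreover,
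\begin{equation}\label{eq6.2}
\int_0^T(Y_{t-}-H^1_{t-})\,dR^+_t=\int_0^T(H^2_{t-}-Y_{t-})\,dR^-_t=0
\end{equation}
for all adapted c\`adl\`ag $H^1,H^2$ such that $L\le H^1\le Y\le H^2\le U$.
\end{stw}
\begin{proof}
Let $W=W_0+M^W+C$ be the canonical decomposition, and let $B$ be the variation process of $C+\Phi$. Let $\rho$ belong to a chain of admissible times for which $B_\rho$ is integrable and $M^W$ stopped at $\rho$ is a martingale. For $\alpha\le\beta\le\rho$, the martingale
\[
M=E\big(W_\alpha+\Phi_\alpha+M^W_\beta-M^W_\alpha+B_\beta-B_\alpha\,\big|\,\FF_\cdot\big)
\]
dominates $W+\Phi$, and hence $L+\Phi$, on $[\alpha,\beta]$. So (\ref{sub}) gives
\[
E(Y-W)^+_\alpha\le E(Y-W)^+_\beta+E(B_\beta-B_\alpha).
\]
Thus $(Y-W)^++B$ is a strong submartingale on $[0,\rho]$, and by symmetry so is $(Y-W)^-+B$. By (P4), $Y$ has one-sided limits.

Since $L_\alpha\le\ov L_\alpha\le Y_{\alpha+}$, Lemma \ref{loc} gives $Y_\alpha\le Y_{\alpha+}$. Symmetrically, $Y_\alpha\ge Y_{\alpha+}$. By (P1), $Y$ is c\`adl\`ag. Hence $Y+\Phi$ is a special semimartingale, and this defines $R$.

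For $q\in Q$ and rational $\ve>0$ let $\vartheta=\inf\{t\ge q:Y_t\le H^1_t+\ve\}\wedge T$. By Lemma \ref{eps}, $Y+\Phi$ is a local submartingale on $[q,\vartheta]$. So $dR^+$ does not charge $(q,\vartheta]$. These countably many intervals cover $\{t>0:Y_{t-}>H^1_{t-}\}$, so the first integral in (\ref{eq6.2}) vanishes. The second is treated symmetrically.
\end{proof}

We recall the notion of solution from \cite[Section 6]{K}, for reaction measures on $E_{0,T}$. Below, $\hat u$ is the precise version of a quasi-c\`adl\`ag function $u$, characterized by $\hat u(X_{t-})=u(X)_{t-}$ for $0<t<\zeta_\upsilon$.

\begin{df}
Let $u$ be quasi-c\`adl\`ag of class (D) with $u=\varphi$ on $\partial$, and let $\nu$ be a smooth measure on $E_{0,T}$. We call $(u,\nu)$ a \emph{measure solution} if
\begin{enumerate}[(a)]
\item $u(X)+\int_0^\cdot f(X_s,u(X_s))\,ds+A^\mu+A^\nu$ is a local martingale under $P_z$ for q.e.\ $z$,
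\item $h_1\le u\le h_2$ $m_1$-a.e.,
\item $\int(\hat u-\hat\eta_1)\,d\nu^+=\int(\hat\eta_2-\hat u)\,d\nu^-=0$ whenever $\eta_1,\eta_2$ are quasi-c\`adl\`ag and $h_1\le\eta_1\le u\le\eta_2\le h_2$ $m_1$-a.e.
\end{enumerate}
\end{df}

It is shown in \cite[Section 6]{K} that there is at most one measure solution. It is also shown there that for quasi-c\`adl\`ag barriers (b) holds q.e., and that in (c) it suffices to take $\eta_i=h_i$. By \cite[Proposition 3.9]{K}, condition (c) is equivalent to (\ref{eq6.2}) with $Y=u(X)$, $H^i=\eta_i(X)$ and $R^\pm=A^{\nu^\pm}$, for q.e.\ $z$.

\begin{tw}\label{meas}
A measure solution exists if and only if the following condition holds.
\begin{enumerate}
\item[\rm(M)] There are a quasi-c\`adl\`ag function $w$ and a smooth measure $\beta$ on $E_{0,T}$ such that $h_1\le w\le h_2$ $m_1$-a.e., $w=\varphi$ on $\partial$, and $w(X)+A^\beta$ is a local martingale under $P_z$ for q.e.\ $z$.
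\end{enumerate}
In that case {\rm(\ref{eq6.1})} holds, and the first component of the measure solution is the solution of {\rm OP}$(\varphi,f+d\mu,h_1^\sharp,h_2^\flat)$.
\end{tw}
\begin{proof}
If $(u,\nu)$ is a measure solution, then (M) holds with $w=u$ and $\beta=f(\cdot,u)\cdot m_1+\mu+\nu$.

Assume (M). Since $W=w(X)$ is right-continuous, $h_1^\sharp\le w\le h_2^\flat$ q.e. Let $u$ be the solution with barriers $h_1^\sharp,h_2^\flat$, and put $Y=u(X)$. By Lemma \ref{env}(ii), $u$ satisfies (b), and Proposition \ref{semi} applies under $P_z$ for all $z$ in a full set.

Thus $Y-Y_0+\Phi$ is an additive functional which is a special semimartingale under each of these laws. By \cite[Theorem 3.18]{CJPS}, the predictable part of such a functional, and the variation of that part, can be chosen additive and independent of $z$. So $R^+$ and $R^-$ are finite, positive, predictable additive functionals. They are natural because $X$ has no predictable jumps, and they are constant after $\zeta_\upsilon$.

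We check that $R$ does not jump at $\zeta_\upsilon$. The jumps of $R$ are exhausted by predictable times $\tau$, and at such times local martingales are continuous. On $\{\tau=\zeta_\upsilon\}$ neither $A^\beta$ nor $A^\mu$ jumps. So on this event $W_{\tau-}=W_\tau=Y_\tau$, and
\[
R_\tau-R_{\tau-}=Y_{\tau-}-Y_\tau=Y_{\tau-}-W_{\tau-}.
\]
By (\ref{eq6.2}) with $H^1=Y\wedge W$ and $H^2=Y\vee W$, this quantity can be neither positive nor negative.

By the Revuz correspondence, $R^+=A^{\nu_1}$ and $R^-=A^{\nu_2}$ for positive smooth measures $\nu_1,\nu_2$ on $E_{0,T}$. Then (a) holds with $\nu=\nu_1-\nu_2$.

Finally, let $\eta_1,\eta_2$ be as in (c), and set them equal to $\varphi$ on $\partial$. By right-continuity, $h_1^\sharp\le\eta_1\le u\le\eta_2\le h_2^\flat$ q.e. So (c) follows from (\ref{eq6.2}), because $\nu^+\le\nu_1$ and $\nu^-\le\nu_2$. Hence $(u,\nu)$ is the measure solution.
\end{proof}

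\end{document}
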